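\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{result}{Result}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pkco}{\textsf{P$k$CO}}
\newcommand{\srv}{\mathsf{srv}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Dilation 3 for Priority $k$-Center with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Priority $k$-Center with Outliers, each point $v$ of a metric space has a radius $r_v$. One must place $k$ centers so that at least $m$ points $v$ have a center within distance $\rho r_v$, with the dilation $\rho$ as small as possible. No approximation factor below $3$ is possible unless $P=NP$, and the best published factor is $1+3\sqrt3\approx 6.196$.

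We reach the factor $3$, for arbitrary radii, in two ways. Our first algorithm runs in polynomial time and opens $k+1$ centers. Our second opens only $k$ centers and runs in time $n^{\min\{k,\,m/k\}+O(1)}$. This is always subexponential. It is polynomial when the average cluster size $m/k$ is bounded, a regime in which the hardness already holds. We also obtain dilation $3$ under a knapsack constraint violated by a factor $1+\eps$, and in the lottery model of fair clustering with one extra center. A polynomial-time $3$-approximation with $k$ centers on all instances remains open.
\end{abstract}

\section{Introduction}

The $k$-Center objective asks for the same service distance for every client, and it is at the mercy of a few remote clients. Each drawback has a classical remedy. Plesn\'ik~\cite{Ple87} gave every client its own radius $r_v$, which yields the \emph{Priority} $k$-Center problem. Charikar et al.~\cite{CKMN01} required only $m$ clients to be served, which yields $k$-Center with \emph{outliers}. Taken separately, neither change affects the approximation threshold. It stays at $2$, or at $3$ in the supplier version, where centers come from a given set of facilities~\cite{Ple87,CKMN01,CGK20,BCCN21}.

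The two changes together are much less well understood. Bajpai, Chakrabarty, Chekuri and Negahbani~\cite{BCCN21} introduced Priority $k$-Center with Outliers (\pkco) and gave a $9$-approximation. They showed that beating $3$ is NP-hard, and raised the possibility that $3$ is the right answer. Chekuri and Song~\cite{CS24} improved the upper bound to $1+3\sqrt3$. These algorithms reach $3$ when there are two distinct radii. Already for three radii the bound in~\cite{CS24} is $3.94$.
\medskip

\noindent{\bf Connections to Fair Clustering.}
Client-specific radii express individual fairness. Jung, Kannan and Lutz~\cite{JKL20} derive $r_v$ from the population density around $v$. In the lottery model of Harris et al.~\cite{HLPST19}, each client asks to be served within its radius with a prescribed probability. As shown in~\cite{BCCN21}, finding such a lottery reduces to \pkco\ with client weights.
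\medskip

\noindent{\bf Our Contributions.}
Earlier algorithms round the radii to a geometric sequence and then pay for a chain of balls, one from each scale. We give a primal-dual algorithm that does neither. It uses the radii only to determine who covers whom and to sort the clients, and it loses nothing beyond the factor $3$ except a single center. We then give an exchange argument that removes this center.

\subsection{Statement of Results}

All results hold for both the center and the supplier versions. We write $n$ for the total number of clients and facilities.

\begin{result}[Theorem~\ref{thm:plusone}]
In polynomial time one can find $k+1$ centers that serve $m$ clients with dilation at most $3$ times the optimum for $k$ centers. Clients may have arbitrary weights, and the guarantee holds against the natural LP.
\end{result}

\begin{result}[Theorem~\ref{thm:exact}]
\pkco\ has a true $3$-approximation, with $k$ centers and $m$ served clients, running in time $n^{\min\{k,\,m/k\}+O(1)}\le 2^{O(\sqrt m\log n)}$.
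\end{result}

The factor is best possible, since beating $3$ is NP-hard already when $m=4k$ (Remark~\ref{rem:tight}). This settles the approximability of \pkco\ for bounded average cluster size. It does not fully answer the question of~\cite{BCCN21}: when both $k$ and $m/k$ are large, we do not know how to remove the extra center in polynomial time.

\begin{result}[Theorem~\ref{thm:knap}]
For Priority Knapsack Center with Outliers and any fixed $\eps>0$, dilation $3$ is achievable in polynomial time if either the budget may be exceeded by a factor $1+\eps$, or only $(1-\eps)m$ clients need be served.
\end{result}

\noindent{\bf Consequences for Fair Clustering.}
If the demands in the lottery model can be met with $k$ centers, we efficiently find a lottery that meets them at dilation $3$ with $k+1$ centers. Alternatively, it uses $k$ centers and loses a factor $k/(k+1)$ in the probabilities. A point may make several demands at different radii. Table~\ref{tab:res} summarizes our results.

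\begin{table}[ht]
\centering
\caption{Dilation for arbitrary radii. The earlier bounds violate no constraint.}\label{tab:res}
\smallskip
\begin{tabular}{|l|c|l|}
\hline
\textbf{Problem} & \textbf{Earlier} & \textbf{This paper}\\ \hline
\pkco, polynomial time & $6.196$ \cite{CS24} & $3$, with $k+1$ centers\\ \hline
\pkco, polynomial time, $m=O(k)$ & $6.196$ \cite{CS24} & $3$\\ \hline
\pkco, time $2^{O(\sqrt m\log n)}$ & $6.196$ \cite{CS24} & $3$\\ \hline
Knapsack version & $17$ \cite{BCCN21,CS24} & $3$, with budget $(1+\eps)B$\\ \hline
Lottery model & $9$ \cite{HLPST19} & $3$, with $k+1$ centers\\ \hline
\end{tabular}
\end{table}

\subsection{Technical Discussion}

We put a price $\lambda$ on each center and follow the primal-dual scheme of Jain and Vazirani~\cite{JV01}, with the dual variables capped as in~\cite{CKMN01}. We raise the variables one at a time, in Plesn\'ik's order of increasing radius. With this order, \emph{every} maximal independent set of tight facilities is a Lagrangian-preserving solution of dilation $3$.

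It remains to control the number of centers. Ahmadian et al.~\cite{ANSW20} do this for $k$-Means by carrying an independent set through a polynomially long sequence of close dual solutions. We have no such sequence, because our bound on the sensitivity of the dual to $\lambda$ is exponential. Binary search does find two close duals, but it leaves us with two unrelated independent sets, one too large and one too small. We show that one spare center suffices to walk from the first to the second, losing at most one center per step.

The spare center is harmless if some optimal center can be dropped. We therefore consider hybrid solutions, in which a few guessed centers work at dilation $3$ and the others at dilation $1$. We choose the hybrid that minimizes the number $L$ of clients needed from its least useful center. Minimality has a strong consequence. One can delete facilities, without deleting any dilation-$1$ center of the hybrid, until the survivors fall into classes whose first $L$ clients are disjoint. The walk can be arranged so that all its centers, including the spare, lie in different classes. The spare then brings in $L$ new clients, which pays for dropping the least useful center.

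\subsection{Other Related Works}

Cohen-Addad et al.~\cite{CGLSS25} use extra centers to walk between two Lagrangian solutions for $k$-Median. Jia, Sheth and Svensson~\cite{JSS20} remove the extra centers of a pseudo-approximation for Colorful $k$-Center by guessing the centers that gain most from dilation. Section~\ref{sec:exact} follows that general plan, but needs a different structural argument because the radii differ. Byrka et al.~\cite{BGH26} give a Lagrangian-preserving randomized rounding for sum-type clustering objectives. For the knapsack version of our problem, the factor $14$ stated in~\cite{BCCN21} was corrected to $17$ in~\cite{CS24}.

\section{Preliminaries}

\begin{definition}[Priority $k$-Supplier with Outliers]
The input consists of clients $C$ and facilities $F$ in a metric space, radii $r_v\ge0$ for $v\in C$, and positive integers $k$ and $m$. The goal is to find $S\subseteq F$ with $|S|\le k$ that minimizes $\rho$ such that $d(v,S)\le\rho r_v$ for at least $m$ clients $v$. \pkco\ is the case in which $F$ is a copy of $C$. In the weighted version, clients have nonnegative integer weights $w_v$, and $m$ is a target weight.
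\end{definition}

The optimum is one of the ratios $d(v,f)/r_v$. By trying them all and rescaling the radii, we may assume that the instance is \emph{feasible}, meaning that it has a solution of dilation $1$. We then seek a solution of dilation $3$.

A facility $f$ \emph{covers} $v$ if $d(v,f)\le r_v$, and \emph{serves} $v$ if $d(v,f)\le3r_v$. Let $N(f)$ be the set of clients covered by $f$. For $S\subseteq F$, let $N(S)$ and $\srv(S)$ be the sets of clients covered and served by some member of $S$. For a vector $y$ we write $y(A)=\sum_{a\in A}y_a$.

We order the clients by nondecreasing radius, breaking ties arbitrarily. The symbol $<$ and the words ``first'' and ``last'' refer to this order. The triangle inequality is used only in the following fact.

\begin{fact}\label{fact:contact}
If $u\in N(f)\cap N(g)$, then $g$ serves every $v\in N(f)$ with $v\ge u$.
\end{fact}

\noindent Indeed, $d(v,g)\le d(v,f)+d(f,u)+d(u,g)\le r_v+2r_u\le 3r_v$.

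\begin{definition}[Valid labeling]
An assignment of labels to facilities is \emph{valid} if $g$ serves all of $N(f)$ whenever $f$ and $g$ have the same label.
\end{definition}

Giving every facility its own label is always valid. Other labelings are needed only in Section~\ref{sec:exact}.

\section{Priority $k$-Center with Outliers and One Extra Center}\label{sec:plusone}

\begin{theorem}\label{thm:plusone}
Given a feasible weighted instance, one can find in polynomial time at most $k+1$ facilities that serve weight at least $m$.
\end{theorem}

We prove a more general statement, which the later sections also use. Give each facility a positive integer cost $c_f$, and let $B\ge1$ be an integer budget. Let $\LP$ be the optimum of the natural relaxation:
\[
\max\Big\{\sum_{v\in C}w_v\cov(v)\ :\ \cov(v)\le\sum_{f:\,v\in N(f)}x_f,\quad 0\le\cov(v)\le1,\quad \sum_{f\in F}c_fx_f\le B,\quad x\ge0\Big\}.
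\]

\begin{theorem}\label{thm:main}
Given a valid labeling, one can find in polynomial time a set $S\subseteq F$ such that
\begin{enumerate}
\item[(a)] $w(\srv(S))\ge\lfloor\LP\rfloor$;
\item[(b)] the facilities in $S$ have distinct labels;
\item[(c)] removing at most two suitable facilities from $S$ brings its cost strictly below $B$.
\end{enumerate}
\end{theorem}

With unit costs and $B=k$, part (c) says that $|S|\le k+1$. So Theorem~\ref{thm:plusone} follows.

\subsection{Dual Ascent in Priority Order}

For a price $\lambda\ge0$, go through the clients in order and set
\begin{equation}\label{eq:alpha}
\alpha^\lambda_v:=\min\Big\{w_v,\ \min_{f:\,v\in N(f)}\Big(\lambda c_f-\sum_{u\in N(f),\,u<v}\alpha^\lambda_u\Big)\Big\},
\end{equation}
where an empty minimum is $+\infty$. By induction, $0\le\alpha^\lambda_v\le w_v$ for all $v$, and $\alpha^\lambda(N(f))\le\lambda c_f$ for all $f$. Call $f$ \emph{tight} if equality holds. Taking $f$ to attain the inner minimum in~\eqref{eq:alpha} gives the next fact.

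\begin{fact}\label{fact:witness}
If $\alpha_v^\lambda<w_v$, then some tight $f$ covers $v$ and has $\alpha^\lambda_u=0$ for all $u\in N(f)$ with $u>v$.
\end{fact}

\begin{definition}[Stars]
A \emph{star} is a pair $(f,G)$ with $G\subseteq N(f)$. It has the cost and the label of $f$. Two stars \emph{conflict} if their labels are equal or their client sets intersect. In particular, a star conflicts with itself. Let
\[
\cT^\lambda:=\big\{(f,\{u\in N(f):\alpha^\lambda_u>0\})\ :\ f\text{ is tight at price }\lambda\big\}.
\]
A family of stars is \emph{independent} if no two distinct members conflict. It \emph{dominates} $\cT^\lambda$ if every star of $\cT^\lambda$ conflicts with one of its members.
\end{definition}

In the next lemma the stars of $\cJ$ need not belong to $\cT^\lambda$. This will let us mix stars from two prices.

\begin{lemma}\label{lem:dom}
Suppose that $\cJ$ dominates $\cT^\lambda$. Let $S$ be its set of facilities, and let $U$ be the union of its client sets. Then
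\[
w(\srv(S))\ge\LP-\lambda B+\alpha^\lambda(U).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha^\lambda$. We first show that $S$ serves every $v$ with $\alpha_v<w_v$. Take $f$ from Fact~\ref{fact:witness}. Its star $(f,G)\in\cT^\lambda$ conflicts with some $(g,G')\in\cJ$. If the labels agree, then $g$ serves $v$ by validity. Otherwise there is a client $u\in G\cap G'$. Since $\alpha_u>0$ we have $u\le v$, so $g$ serves $v$ by Fact~\ref{fact:contact}.

As $U\subseteq\srv(S)$, it follows that $w(\srv(S))\ge\sum_{v\in C}(w_v-\alpha_v)+\alpha(U)$. On the other hand, an optimal LP solution gives
\[
\LP=\sum_v(w_v-\alpha_v)\cov(v)+\sum_v\alpha_v\cov(v)
\le\sum_v(w_v-\alpha_v)+\sum_fx_f\,\alpha(N(f))
\le\sum_v(w_v-\alpha_v)+\lambda B.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:lip}
$\|\alpha^\lambda-\alpha^{\lambda'}\|_1\le2^{n}c_{\max}|\lambda-\lambda'|$, where $c_{\max}=\max_fc_f$.
\end{claim}

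\begin{proof}
Let $D_i$ be the contribution of the first $i$ clients. By~\eqref{eq:alpha}, the $i$th client contributes at most $c_{\max}|\lambda-\lambda'|+D_{i-1}$. Hence $D_i\le2D_{i-1}+c_{\max}|\lambda-\lambda'|$, and $D_0=0$.
\end{proof}

\subsection{Walking Between Two Prices}

For each $\lambda$, let $\cJ^\lambda$ be a maximal independent subfamily of $\cT^\lambda$, chosen greedily. By maximality it dominates $\cT^\lambda$.

\begin{lemma}\label{lem:walk}
For any $\lambda,\lambda'$, one can compute in polynomial time a sequence of independent families $\cJ^\lambda=\cJ_0,\cJ_1,\dots,\cJ_t=\cJ^{\lambda'}$, all contained in $\cT^\lambda\cup\cT^{\lambda'}$, and families $\cJ_i^+\supseteq\cJ_i$, such that
\begin{enumerate}
\item[(i)] $|\cJ_i\setminus\cJ_{i+1}|\le1$ and $|\cJ_i^+\setminus\cJ_i|\le1$;
\item[(ii)] the stars of $\cJ_i^+$ have distinct labels, and $\cJ_i^+$ dominates $\cT^\lambda$ or $\cT^{\lambda'}$.
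\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{\textsf{Walk}}\label{alg:walk}
\begin{algorithmic}[1]
\State $\cJ\gets\cJ^\lambda$; record $(\cJ,\cJ)$
\For{each $\sigma\in\cJ^{\lambda'}$ that is not in $\cJ$ when its turn comes}
  \While{some star of $\cJ$ conflicts with $\sigma$}
    \State remove one such star, choosing the one with the label of $\sigma$ if it exists
    \State add to $\cJ$, one at a time, stars of $\cT^\lambda$ that conflict with nothing in $\cJ\cup\{\sigma\}$, until none is left\label{ln:refill}
    \State record $(\cJ,\cJ\cup\{\sigma\})$
  \EndWhile
  \State add $\sigma$ to $\cJ$; record $(\cJ,\cJ)$
\EndFor
\State remove the stars of $\cJ\setminus\cJ^{\lambda'}$ one at a time, recording $(\cJ,\cJ)$ after each\label{ln:clean}
\end{algorithmic}
\end{algorithm}

\begin{proof}
The pairs $(\cJ_i,\cJ_i^+)$ are those recorded by Algorithm~\ref{alg:walk}. A star is added to $\cJ$ only when it conflicts with no member, so $\cJ$ stays independent. Property (i) is immediate.

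Each pass through the while loop reduces the number of stars of $\cJ$ that conflict with $\sigma$. Hence there are $O(|F|^2)$ records. A star of $\cJ^{\lambda'}$ is never removed, because $\cJ^{\lambda'}$ is independent. Therefore $\cJ\supseteq\cJ^{\lambda'}$ throughout Line~\ref{ln:clean}. The families recorded there dominate $\cT^{\lambda'}$, and the sequence ends at $\cJ^{\lambda'}$.

Every earlier $\cJ_i^+$ dominates $\cT^\lambda$. This is true at the start, Line~\ref{ln:refill} restores it after each removal, and adding $\sigma$ preserves it.

It remains to check the labels in $\cJ\cup\{\sigma\}$. When the turn of $\sigma$ begins, at most one star of $\cJ$ has its label. That star is removed before anything is recorded, and Line~\ref{ln:refill} adds no star with this label.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c(\cJ^0)<B$, output the facilities of $\cJ^0$. Lemma~\ref{lem:dom} with $\lambda=0$ gives (a), and (b) and (c) are clear. So assume that $c(\cJ^0)\ge B$.

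At price $w(C)+1$ no facility is tight, so the chosen family is empty. We bisect the interval $[0,w(C)+1]$, always keeping a left endpoint whose family costs at least $B$ and a right endpoint whose family costs less. This needs no monotonicity. After polynomially many steps we have prices $\lambda<\lambda'$, of polynomial bit length, with
\[
c(\cJ^\lambda)\ge B>c(\cJ^{\lambda'})\qquad\text{and}\qquad\delta:=\lambda'-\lambda<\frac1{B+2^nc_{\max}}.
\]
Apply Lemma~\ref{lem:walk}, and pick $i$ with $c(\cJ_i)\ge B>c(\cJ_{i+1})$. Output the set $S$ of facilities of $\cJ_i^+$.

Property (b) is part of (ii). By (i), removing at most two stars from $\cJ_i^+$ leaves a subfamily of $\cJ_{i+1}$, which gives (c).

For (a), let $\mu\in\{\lambda,\lambda'\}$ be such that $\cJ_i^+$ dominates $\cT^\mu$. Each star $(f,G)\in\cJ_i$ belongs to $\cT^\nu$ for some $\nu\in\{\lambda,\lambda'\}$, and then $\alpha^\nu(G)=\nu c_f\ge\lambda c_f$. The client sets of these stars are disjoint. By Claim~\ref{clm:lip}, their union therefore has $\alpha^\mu$-mass at least $\lambda B-2^nc_{\max}\delta$. Lemma~\ref{lem:dom} now gives
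\[
w(\srv(S))\ge\LP-\mu B+\lambda B-2^nc_{\max}\delta>\LP-1.
\]
The left side is an integer, so (a) follows.
\end{proof}

\section{Removing the Extra Center}\label{sec:exact}

In this section clients have unit weight.

\begin{theorem}\label{thm:exact}
Given a feasible instance, one can find at most $k$ facilities that serve at least $m$ clients in time $n^{\min\{k,\,m/k\}+O(1)}$.
\end{theorem}

Exhaustive search takes time $n^{k+O(1)}$, so it suffices to achieve $n^{m/k+O(1)}$. We use hybrid solutions with three parts: facilities $I$ that work at dilation $3$, facilities $O$ that work at dilation $1$, and one more facility that is responsible for a set $Y$ of clients. The algorithm will guess $I$ and $Y$, but not $O$.

\begin{definition}[Hybrid]
A \emph{hybrid} is a triple $(I,O,Y)$ with $I,O\subseteq F$ and $Y\subseteq C$, such that some single facility covers all of $Y$, and
\[
|I|+|O|\le k-1,\qquad |I|+|Y|\le m/k,\qquad |\srv(I)\cup N(O)\cup Y|\ge m.
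\]
\end{definition}

A hybrid with $I=\emptyset$ exists. Take a solution of dilation $1$. If it has fewer than $k$ facilities, let it be $O$ and let $Y=\emptyset$. Otherwise assign exactly $m$ clients to facilities of the solution that cover them. Let $Y$ be the smallest of the $k$ resulting groups, and let $O$ consist of the other $k-1$ facilities.

Fix a hybrid that minimizes $L:=|Y|$, and a facility $f^*$ that covers $Y$. Put
\[
C':=C\setminus(\srv(I)\cup Y),\qquad m':=m-|\srv(I)\cup Y|,\qquad N'(\cdot):=N(\cdot)\cap C'.
\]
Then $|N'(O)|\ge m'$. Until the final proof we assume that $L\ge1$.

\subsection{Exchanges}

For $u\in N'(f)$, let $b_f(u)$ be the number of clients of $N'(f)$ that precede $u$. For $g\in F$, let $o(g):=|N'(g)\setminus N'(O)|$. Suppose that $g$ shares a client $u$ with $h\in O$, and that we open $g$ at dilation $3$ in place of $h$. We gain at least $o(g)$ clients, and by Fact~\ref{fact:contact} we lose at most $b_h(u)$. The minimality of $L$ restricts such exchanges.

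\begin{lemma}\label{lem:exchange}
\begin{enumerate}
\item[(E0)] Every $h\in O$ has $|N'(h)|\ge L$.
\item[(E1)] If $g\in F$, $h\in O$ and $u\in N'(g)\cap N'(h)$, then $o(g)\le b_h(u)$.
\item[(E2)] Let $g\in F$, let $h_1,h_2\in O$ be distinct, and let $u_i\in N'(g)\cap N'(h_i)$ for $i=1,2$. If $o(g)\ge b_{h_1}(u_1)$, then $b_{h_2}(u_2)\ge L$.
\end{enumerate}
\end{lemma}

\begin{proof}
From a violation we construct a hybrid with smaller $Y$. In each case $|I|+|O|$ does not increase. Also $|I|$ grows by at most one, so $|I|+|Y|$ does not increase. It remains to check the number of clients.

If (E0) fails, take $(I,\ O-h+f^*,\ N'(h))$. No client is lost.

If (E1) fails, take $(I+g,\ O-h,\ Y-y)$ for any $y\in Y$. Inside $C'$ we gain at least $o(g)-b_h(u)\ge1$ clients, which makes up for $y$.

If (E2) fails, take $(I+g,\ O-h_1-h_2+f^*,\ Y')$, where $Y'=\{v\in N'(h_2):v<u_2\}$. Then $|Y'|<L$, and $h_2$ covers $Y'$. The old set $Y$ is covered by $f^*$, and $g$ serves $N'(h_2)\setminus Y'$. So we lose at most $b_{h_1}(u_1)$ clients and gain at least $o(g)$.
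\end{proof}

\subsection{Pruning the Facilities}

If $|N'(f)|\ge L$, the \emph{core} $Q_f$ of $f$ is the set of the first $L$ clients of $N'(f)$. For $u\in N'(f)$, the \emph{level} of $f$ at $u$ is $\lev_f(u):=\min\{L,b_f(u)\}$. Thus $u\in Q_f$ exactly when $\lev_f(u)<L$. Algorithm~\ref{alg:prune} uses only $C'$ and $L$. It deletes facilities and no clients, so cores and levels do not change while it runs.

\begin{algorithm}[ht]
\caption{\textsf{Prune}}\label{alg:prune}
\begin{algorithmic}[1]
\State $F'\gets\{f\in F:|N'(f)|\ge L\}$
\For{each $u\in C'$, in order}
  \State \textbf{Rule A:} among the facilities of $F'$ that cover $u$, keep only those of maximum level at $u$
  \State \textbf{Rule B:} delete each $f\in F'$ that does not cover $u$, but shares an earlier client of $C'$ with some $g\in F'$ that has $u\in Q_g$
\EndFor
\State \Return $F'$, with each $f\in F'$ labeled by the last client of $Q_f$
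\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:survive}
No facility of $O$ is deleted.
\end{lemma}

\begin{proof}
By (E0), $O\subseteq F'$ at the start. Suppose that the first deletion of some $h\in O$ happens at client $u$. Let $g$ be a facility responsible for it: one of maximum level under Rule A, or the facility $g$ named in Rule B.

Under both rules, $g$ and $h$ share a client that is at most $u$. Let $v\le u$ be the first client of $N'(g)\cap N'(O)$, and let $h_1\in O$ cover $v$. By the choice of $v$,
\begin{equation}\label{eq:first}
o(g)\ge b_g(v).
\end{equation}
We use the following observation repeatedly. If $g$ and a member of $O$ both cover a client at which Rule A has already been completed, then they have equal levels there, since both survived.

\emph{Suppose that $h$ is deleted by Rule A.} Then $u\in N'(g)\cap N'(h)$ and $b_h(u)<\lev_g(u)\le L$. If $v=u$ or $b_g(v)\ge L$, then~\eqref{eq:first} gives $o(g)>b_h(u)$, contradicting (E1). So $v<u$ and $b_g(v)<L$. Equality of levels at $v$ gives $b_{h_1}(v)=b_g(v)\le o(g)$.

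If $h_1\ne h$, this contradicts (E2) with $u_1=v$, $h_2=h$ and $u_2=u$. If $h_1=h$, then $h$ covers every client of $Q_g$ strictly between $v$ and $u$, since otherwise Rule B would have deleted it earlier. Hence
\[
b_h(u)\ge b_g(v)+|\{x\in Q_g:v\le x<u\}|=\lev_g(u),
\]
which is again a contradiction.

\emph{Suppose that $h$ is deleted by Rule B.} Then $u\in Q_g\setminus N'(h)$ and $v<u$. As before, $b_{h_1}(v)=b_g(v)\le o(g)$.

Suppose that some $h_2\in O\setminus\{h_1\}$ covers a client $x\le u$ of $N'(g)$. Then $x\in Q_g$, and Rule A has been completed at $x$. So $b_{h_2}(x)=b_g(x)<L$, contradicting (E2).

Hence $h_1$ is the only member of $O$ that covers any such client. This forces $h_1=h$ and $u\notin N'(O)$. Then $o(g)\ge b_g(v)+1>b_h(v)$, contradicting (E1).
\end{proof}

Let $H:=C'\setminus\bigcup_{f\in F'}Q_f$ be the set of clients that lie in no surviving core.

\begin{lemma}\label{lem:cores}
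The output of \textsf{Prune} has the following properties.
\begin{enumerate}
\item[(a)] Facilities with different labels have disjoint cores.
\item[(b)] $N'(f)\setminus H=Q_f$ for all $f\in F'$.
\item[(c)] The labeling is valid for the instance with facilities $F'$ and clients $H$.
\item[(d)] The facilities of $O$ have distinct labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f,g\in F'$ and $u\in Q_g\cap N'(f)$. By Rule A the two levels at $u$ agree, so $u\in Q_f$. This proves (b).

Let $t$ be the last client of $Q_g$. Either $t=u$, or $f$ survived Rule B at $t$. In both cases $f$ covers $t$. By Rule A, $\lev_f(t)=\lev_g(t)=L-1$, so $t$ is also the last client of $Q_f$. This proves (a).

If $f$ and $g$ both have label $t$, then both cover $t$, and every client of $N(f)\cap H$ comes after $t$. So (c) follows from Fact~\ref{fact:contact}.

Finally, suppose that distinct $h_1,h_2\in O$ both have label $t$. Take $g=h_1$, let $u_1$ be the first client of $N'(h_1)$, and let $u_2=t$. Then $b_{h_1}(u_1)=0$ and $b_{h_2}(u_2)=L-1$, contradicting (E2). This proves (d).
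\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We enumerate $I$, $Y$, $f^*$ and $j:=|O|$. Since $|I|+|Y|\le m/k$, there are $n^{m/k+O(1)}$ choices. For each choice we run the polynomial-time procedure below and test its output. We show that the correct choice succeeds. Recall that $|I|+j+1\le k$.

If $j=0$, then $I+f^*$ is a solution. If $j\ge1$ and $L=0$, then Theorem~\ref{thm:plusone} finds at most $j+1$ facilities that serve $m'$ clients of $C'$. Together with $I$ they form a solution.

Now let $j,L\ge1$, and run \textsf{Prune}. By Lemmas~\ref{lem:survive} and~\ref{lem:cores}(b), $O$ is contained in $F'$ and covers at least $m'-Lj$ clients of $H$. Apply Theorem~\ref{thm:main} to $F'$ and $H$, with unit costs, budget $j$, and the labels given by \textsf{Prune}. We obtain a set $S$ of at most $j+1$ facilities, with distinct labels, that serves at least $m'-Lj$ clients of $H$.

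By Lemma~\ref{lem:cores}(d) there are at least $j$ labels. So, adding facilities with unused labels if necessary, we may assume that $|S|\in\{j,j+1\}$. The cores of the facilities in $S$ are disjoint from each other and from $H$. Hence $S$ serves at least $m'+L(|S|-j)$ clients of $C'$.

If $|S|=j$, output $I\cup S\cup\{f^*\}$. It serves $\srv(I)\cup Y$ and at least $m'$ other clients. If $|S|=j+1$, output $I\cup S$. It serves at least $|\srv(I)|+m'+L\ge m$ clients. In both cases at most $k$ facilities are opened.
\end{proof}

\begin{remark}\label{rem:tight}
The hardness argument of~\cite{BCCN21} applies with $m=4k$. Start from Exact Cover by $3$-Sets on $3k$ elements. Take the shortest-path metric of the incidence graph, truncated at $3$. Give the elements radius $1$ and the sets radius $1/4$. An exact cover gives a solution of dilation $1$. At dilation below $3$, a set is counted only if it is itself a center. So reaching $4k$ points requires $k$ sets that contain all the elements. Thus beating $3$ is NP-hard for \pkco\ in a regime where Theorem~\ref{thm:exact} runs in polynomial time.
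\end{remark}

\section{Priority Knapsack Center with Outliers}

Here the constraint $|S|\le k$ is replaced by $c(S)\le B$, for nonnegative integer costs. Clients may be weighted.

\begin{theorem}\label{thm:knap}
Fix $\eps>0$, and suppose that some $O\subseteq F$ with $c(O)\le B$ covers weight at least $m$. In polynomial time one can find
\begin{enumerate}
\item[(a)] a set of cost at most $(1+\eps)B$ that serves weight at least $m$, and
\item[(b)] a set of cost at most $B$ that serves weight at least $(1-\eps)m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first open all facilities of cost zero and remove the clients they serve, reducing $m$ accordingly. So we may assume that costs are positive.

In both parts we guess a set $I\subseteq O$ of size $O(1/\eps)$. If $I$ already serves weight $m$, we output it. Otherwise $O\setminus I$ is nonempty, so $B-c(I)\ge1$. We remove the clients in $\srv(I)$, delete some facilities outside $O\setminus I$, and apply Theorem~\ref{thm:main} with budget $B-c(I)$. The set $O\setminus I$ is feasible for this instance. Hence the output $S$ satisfies $w(\srv(I\cup S))\ge m$.

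For (a), let $I$ consist of the facilities of $O$ that cost more than $\eps B/2$, and delete all facilities that cost more than $\eps B/2$. By Theorem~\ref{thm:main}(c), $c(I\cup S)<B+\eps B$.

For (b), let $t=\lceil2/\eps\rceil$. Build $I$ by choosing $\min\{t,|O|\}$ facilities of $O$ greedily, each time maximizing the newly served weight. If $w(\srv(I))<m$, then every remaining facility of $O$ serves weight at most $m/t$ outside $\srv(I)$. Delete the facilities that serve more. Removing from $S$ the facilities given by Theorem~\ref{thm:main}(c) restores the budget and loses weight at most $2m/t\le\eps m$.
\end{proof}

\section{Connections to Fair Clustering}

\subsection{Individual Costs}

Theorems~\ref{thm:plusone} and~\ref{thm:exact} apply directly to the neighborhood radii of~\cite{JKL20}. Because Theorem~\ref{thm:plusone} allows any number of radii, it also lets each client have an arbitrary monotone cost for distance.

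\begin{theorem}
Let each client $v$ have a nondecreasing function $\phi_v$, whose values at the distances $d(v,f)$ are given rational numbers. In polynomial time one can find $S$ with $|S|\le k+1$ such that, for every nonempty $O\subseteq F$ with $|O|\le k$,
\[
\sum_{v}\phi_v\big(d(v,S)/3\big)\le\sum_v\phi_v\big(d(v,O)\big).
\]
\end{theorem}

\begin{proof}
Let $\rho_1<\dots<\rho_t$ be the distinct distances from $v$ to the facilities. For each $i<t$, put a copy of $v$ at the same location, with radius $\rho_i$ and weight $\phi_v(\rho_{i+1})-\phi_v(\rho_i)$.

By telescoping, $\phi_v(d(v,O))$ equals $\phi_v(\rho_t)$ minus the weight of the copies of $v$ covered by $O$. For nonempty $S$, let $i$ be least with $d(v,S)\le3\rho_i$. Then $\phi_v(d(v,S)/3)\le\phi_v(\rho_i)$, which equals $\phi_v(\rho_t)$ minus the weight of the copies served by $S$.

Now scale the weights to integers and apply Theorem~\ref{thm:main} with unit costs and $B=k$. If the output is empty, add any facility.
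\end{proof}

\subsection{The Lottery Model of Harris et al.}

Each client $v$ has a radius $r_v$ and a rational probability demand $p_v$. Several clients may share a location. The demands are \emph{feasible} if some distribution over sets $O$ of at most $k$ facilities satisfies $\Pr[d(v,O)\le r_v]\ge p_v$ for all $v$.

\begin{theorem}
Given feasible demands, one can compute in polynomial time
\begin{enumerate}
\item[(a)] a distribution over sets $S$ with $|S|\le k+1$ and $\Pr[d(v,S)\le3r_v]\ge p_v$ for all $v$, and
\item[(b)] a distribution over sets $S$ with $|S|\le k$ and $\Pr[d(v,S)\le3r_v]\ge\frac k{k+1}\,p_v$ for all $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the ellipsoid reduction of~\cite{CV02}, as in~\cite{BCCN21}. Let $\mathcal S$ be a nonempty family of sets of facilities. By Farkas' lemma, some distribution on $\mathcal S$ serves each $v$ with probability at least $p_v$ if and only if the following system in $(\mu,\tau)$ is infeasible:
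\[
\mu\ge0,\qquad\sum_vp_v\mu_v\ge\tau+1,\qquad\mu(\srv(S))\le\tau\quad\text{for all }S\in\mathcal S.
\]
Take $\mathcal S$ to be all sets of size at most $k+1$. Consider a rational point that satisfies the first two constraints. Scale $\mu$ to integer weights $w$ for which $\sum_vp_vw_v$ is also an integer. Since the demands are feasible, some $k$ facilities cover weight at least $\sum_vp_vw_v$. Theorem~\ref{thm:plusone} therefore finds $S\in\mathcal S$ with $\mu(\srv(S))\ge\sum_vp_v\mu_v>\tau$, which is a violated constraint.

The ellipsoid method thus certifies infeasibility after generating polynomially many sets. Solving the primal LP over these sets gives (a).

For (b), whenever the sampled set has $k+1$ facilities, delete one uniformly at random. A served client remains served with probability at least $k/(k+1)$.
\end{proof}

\end{document}
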